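# Etzion's product constructions for perfect Lee codes from one product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main results of Etzion's *Product constructions for perfect Lee codes* are a concatenation construction for perfect codes and a doubling construction for diameter perfect codes of distance four. We deduce each in one displayed computation from the product rule for neighbourhoods. The only auxiliary result is a short lemma, proved here. The proofs are the same over $\mathbb Z_m$ and over $\mathbb Z$, and assume neither linearity nor periodicity.

## 1. Earlier proofs and what is new

Etzion [1] gives two product constructions in the Lee metric. We prove both.

- **Concatenation** [1, Theorem 14]. Replace each symbol of a perfect code in the Hamming metric by a translate of a perfect Lee code. The result is a perfect Lee code.
- **Doubling** [1, Theorems 11 and 13]. Match the even translates of two diameter perfect codes of distance four, and take the union of the products of matched translates. The result is diameter perfect.

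They descend from Zinoviev's generalized concatenation [2] and the binary doubling of Solov'eva [3] and Phelps [4].

**Earlier proofs.** In both cases Etzion bounds the minimum distance by a case analysis, counts the codewords, and compares the count with a packing bound. Doubling also needs the existence of the even translates. He obtains this by lifting the code to $\mathbb Z^n$ and examining neighbouring tiles [1, Lemmas 3–5, Corollary 6, Theorem 7]. The version over $\mathbb Z$, where the count is unavailable, is stated without proof.

Two known tools shorten parts of this.

- Krotov [5, §IV-A] proved that, in a finite $k$-regular bipartite graph, a code has distance at least four and density $1/(2k)$ exactly when it lies in one side and each vertex of the other side has one neighbour in it. For finite alphabets this can replace Etzion's tile argument.
- Perfect codes pull back along graph coverings; see [6, §4.1]. Mogilnykh [7, §2.2, K3] records a linear covering that gives concatenation when the inner code is the Golomb–Welch code.

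Mollard [8] has a related doubling for perfect codes in finite or infinite bipartite graphs. Further Lee-metric constructions appear in [9, 10]. I know [8–10] only from their abstracts, so the comparison in Section 6 does not cover their proofs.

**What is new.** The contribution is the proof; the constructions are Etzion's.

1. Both constructions are derived from the single identity (1) below, with no case analysis and no count of the constructed code.
2. Lemma 2 extends Krotov's criterion to $\mathbb Z^n$. Its first step, that the neighbours of the code form an independent set, is his. I replace his counting steps by one translation. Finiteness is then unnecessary, and bipartiteness becomes a conclusion.
3. The same few lines therefore prove [1, Theorem 13], including the non-periodic case that [1, Theorem 17] needs.

Identity (1) itself is the standard formula for adjacency in a Cartesian product. Its use in Section 3 is the covering principle written out, and I claim no novelty for that principle. The larger simplification is in Section 4.

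## 2. The product rule

Let $R=\mathbb Z$, or $R=\mathbb Z_m$ with $m\ge3$. Put $X=R^n$, and let $U=\{\pm e_1,\dots,\pm e_n\}$ be the set of $2n$ unit vectors. Two words are *neighbours* if their difference lies in $U$. This makes $X$ a connected graph whose distance is the Manhattan or Lee distance.

We use multisets. Multiplicities add under $\uplus$ and multiply under $\times$. Thus $S_1\uplus\dots\uplus S_k=X$ says that the $S_i$ partition $X$. For $S\subseteq X$ put
$$\partial S=\biguplus_{u\in U}(S+u).$$
The multiplicity of $x$ in $\partial S$ is the number of neighbours of $x$ in $S$.

A unit vector of $X^\ell=R^{n\ell}$ is a unit vector in exactly one block and is zero in the others. Hence
$$\partial(S_1\times\dots\times S_\ell)=\biguplus_{t=1}^{\ell}S_1\times\dots\times\partial S_t\times\dots\times S_\ell. \tag{1}$$

## 3. Perfect codes

A code is *perfect* (single-error-correcting) if every word is within distance one of exactly one codeword. For $C\subseteq X$ this reads
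$$C\uplus\partial C=X. \tag{2}$$
In particular, the $2n+1$ translates $C$ and $C+u$ $(u\in U)$ partition $X$ into perfect codes.

**Theorem 1 (concatenation).** *Let $\Sigma=\{1,\dots,2n+1\}$, and let $H\subseteq\Sigma^\ell$ be perfect for the Hamming distance $d_H$. For each $t=1,\dots,\ell$, let $(P_t^i)_{i\in\Sigma}$ be a partition of $X$ into perfect codes. Then*
$$C^*=\bigcup_{a\in H}P_1^{a_1}\times\dots\times P_\ell^{a_\ell}$$
*is a perfect code in $R^{n\ell}$.*

*Proof.* The boxes $[a]=P_1^{a_1}\times\dots\times P_\ell^{a_\ell}$, for $a\in\Sigma^\ell$, partition $X^\ell$. By (2), $\partial P_t^i=\biguplus_{j\ne i}P_t^j$. So (1) gives $\partial[a]=\biguplus_{b:\,d_H(a,b)=1}[b]$. Since $H$ is perfect,
$$C^*\uplus\partial C^*=\biguplus_{a\in H}\ \biguplus_{b:\,d_H(a,b)\le1}[b]=\biguplus_{b\in\Sigma^\ell}[b]=X^\ell. \qquad\blacksquare$$

Theorem 14 of [1] is the case $2n+1=q^r$, $m=\tau(2n+1)$ and $\ell=(q^{rs}-1)/(q^r-1)$, with $P_t^i$ the translate of the inner code numbered $\pi_t(i)$. The length is then $n\ell=(q^{rs}-1)/2$.

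## 4. Diameter perfect codes

Now let $R=\mathbb Z$ or $m\ge4$. Section 5 shows that this loses nothing. The graph $X$ has no triangles, because a sum of three unit vectors has a coordinate equal to $\pm1$ or $\pm3$, and so is nonzero.

For $e\in U$, let $A=U\cup(U+e)$. This is the union of the unit balls about $0$ and $e$, which is Etzion's anticode $S'_{n,1}$. Its diameter is at most three. Since there are no triangles, $U$ and $U+e$ are disjoint, so $|A|=4n$.

A code $C\subseteq X$ is *diameter perfect* (of distance four) if

- **(D1)** distinct codewords are at distance at least four, and
- **(D2)** for some $e\in U$, the sets $c+A$ $(c\in C)$ partition $X$; equivalently,
$$\partial C\uplus(\partial C+e)=X.$$

Under (D1) the sets $c+A$ are automatically disjoint, since $c+a=c'+a'$ gives $d(c,c')=d(a,a')\le3$. So (D2) means $|C|=m^n/(4n)$ over $\mathbb Z_m$, and it means volume $4n$ for a lattice. These are Etzion's conditions. For other codes in $\mathbb Z^n$ he uses the tiling (D2) itself [1, proof of Lemma 4; Theorem 16].

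Let $E$ and $O$ be the sets of words at even and at odd distance from $0$. If $X$ is bipartite then, being connected, it has $\{E,O\}$ as its only bipartition. In that case translation by an even word preserves the two sides, and translation by an odd word exchanges them.

**Lemma 2.** *A code $C$ containing $0$ is diameter perfect if and only if $X$ is bipartite and $\partial C=O$.*

*Proof.* Let $C$ be diameter perfect. An edge inside $\partial C$ would give a walk of length three from a codeword to a codeword. By (D1) the walk would be closed, hence a triangle. So $\partial C$ contains no edge, and neither does its translate $\partial C+e$. Thus (D2) is a bipartition of $X$. As $e\in\partial C$, we get $\partial C=O$.

Conversely, let $X$ be bipartite and $\partial C=O$. Then $\partial C+e=E$, which gives (D2). Codewords are even because their neighbours are odd, so their mutual distances are even. Two codewords at distance two would give a repeated word in $\partial C$. This gives (D1). $\blacksquare$

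**Theorem 3 (doubling).** *Let $C,C'\subseteq X$ be diameter perfect codes containing $0$.*

*(a) Each of $O$ and $E$ can be partitioned into $2n$ translates of $C$, with $C$ itself among the even ones. The same holds for $C'$.*

*(b) Let $P_1=C,P_2,\dots,P_{2n}$ and $Q_1=C',Q_2,\dots,Q_{2n}$ be any partitions of $E$ into translates of $C$ and of $C'$ respectively. Then*
$$C^*=\bigcup_{i=1}^{2n}P_i\times Q_i$$
*is a diameter perfect code in $R^{2n}$.*

*Proof.* (a) By Lemma 2, $X$ is bipartite and $O=\biguplus_{u\in U}(C+u)$. Hence $E=\biguplus_{u\in U}(C+u+e)$, where $u=-e$ gives $C$.

(b) Each $P_i$ equals $C+v$ with $v\in P_i\subseteq E$, so $\partial P_i=O+v=O$. Likewise $\partial Q_i=O$. By (1),
$$\partial C^*=\biguplus_{i=1}^{2n}\big((O\times Q_i)\uplus(P_i\times O)\big)=(O\times E)\uplus(E\times O).$$
This is the odd side of the bipartite graph $R^{2n}$. Since $0\in C^*$, Lemma 2 shows that $C^*$ is diameter perfect. $\blacksquare$

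Take $P_i=\mathbb C_1^i$ and $Q_i=\mathbb C_2^{\pi(i)}$ in Etzion's notation; he assumes throughout that codes contain $0$. For $R=\mathbb Z_m$ we obtain his Theorem 11, and for $R=\mathbb Z$ his Theorem 13.

## 5. Conventions and boundary cases

The following remarks check that no strength was lost through a choice of convention.

**The distance is exactly four.** In Theorem 3, the word $2e_1+e_2\in R^{2n}$ has weight three, so it has a neighbour in $C^*$. That neighbour has weight two or four, and (D1) excludes two.

**The anticode is optimal.** If $C$ is diameter perfect, the $4n$ translates $C+a$ $(a\in A)$ cover $X$. Each meets a set of diameter at most three at most once. So $A$ has maximum size, and no external theorem on anticodes is needed.

**Disjoint translates.** It is enough to assume that the listed translates are pairwise disjoint. Indeed, $2n+1$ disjoint perfect codes exhaust every unit ball, so they cover $X$. Similarly, $2n$ disjoint sets with $\partial P_i=O$ exhaust the neighbours of every odd word, so they cover $E$.

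**Alphabets of size two or three.** Theorem 11 of [1] assumes diameter perfect inputs of size $m^n/(4n)$, and none exist for $m\le3$. For $m=3$ that size is not an integer. For $m=2$ it forces $n$ to be a power of two. The $2n$ cosets of the extended Hamming code then show that an anticode of diameter three has at most $2n$ words, rather than the required $4n$.

**Other definitions over $\mathbb Z$.** Mogilnykh and Vasil'eva [11] require every union of two unit balls with adjacent centres to contain exactly one codeword. Horak and AlBdaiwi [12] require only that a distance-four code be a transversal of some tiling by such unions. The equation $\partial C=O$ implies both conditions, so our output is diameter perfect in both senses.

Neither definition admits further inputs. The construction presupposes a partition of $E$ into $2n$ translates of a distance-four code $C$, including $C$ itself. The $2n$ neighbours of an odd word are pairwise at distance two, so exactly one lies in each translate. Hence $\partial C=O$.

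**The Hamming versions.** With $U$ the set of words of Hamming weight one and $|\Sigma|=|U|+1$, the proof of Theorem 1 gives [1, Theorem 10] unchanged. With $m=2$ and $|U|=n$ in place of $2n$, Section 4 gives the binary doubling [1, Theorem 9].

## 6. Comparison

| Step | In [1] | Here |
|---|---|---|
| Concatenation | Two-case distance estimate, three code sizes, sphere-packing bound | One application of (1) |
| Existence of even translates | Lift to $\mathbb Z^n$, analysis of adjacent tiles, divisibility argument, symmetry count | The tiling equation (D2) is a bipartition |
| Doubling over $\mathbb Z_m$ | Two-case distance estimate, code size, comparison with the code–anticode bound | One application of (1), then Lemma 2 |
| Doubling over $\mathbb Z$ | Stated without proof | The same proof |

Etzion's parity lemmas cover every even distance, but his constructions use only distance four. Inserting Krotov's criterion into his argument shortens the second row for finite alphabets. It leaves the distance estimates and counts in place, and it does not reach the last row. The proofs in Sections 2–4 cover all four rows without using any cited result.

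## References

1. T. Etzion, Product constructions for perfect Lee codes, *IEEE Trans. Inform. Theory* 57 (2011); arXiv:1103.3933.
2. V. A. Zinoviev, Generalized cascade codes, *Probl. Inform. Transm.* 12(1) (1976), 2–9.
3. F. I. Solov'eva, On binary nongroup codes (in Russian), *Metody Diskret. Analiz.* 37 (1981).
4. K. T. Phelps, A combinatorial construction of perfect codes, *SIAM J. Alg. Disc. Meth.* 4 (1983), 398–403.
5. D. S. Krotov, On $Z_{2^k}$-dual binary codes, *IEEE Trans. Inform. Theory* 53 (2007), 1532–1537; arXiv:math/0509325.
6. E. A. Bespalov, D. S. Krotov, A. A. Matiushev, A. A. Taranenko and K. V. Vorob'ev, Perfect 2-colorings of Hamming graphs, arXiv:1911.13151.
7. I. Yu. Mogilnykh, Completely regular codes in four-dimensional lattice graphs, arXiv:2610.41716.
8. M. Mollard, On perfect codes in Cartesian products of graphs, *European J. Combin.* 32 (2011); hal-00535682.
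9. F. I. Solov'eva, Partitions into perfect codes in the Hamming and Lee metrics, *Probl. Peredachi Inf.* 58(3) (2022), 58–69.
10. I. Yu. Mogilnykh and F. I. Solov'eva, Constructions and invariants of optimal codes in the Lee metric, *Probl. Inform. Transm.* 59(2) (2023), 71–85.
11. I. Yu. Mogilnykh and A. Yu. Vasil'eva, On null completely regular codes in Manhattan metric, arXiv:2505.09893.
12. P. Horak and B. F. AlBdaiwi, Diameter perfect Lee codes, arXiv:1109.3475.
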